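\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\KH}{\mathbf{KHaus}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\GKH}{\mathbb{G}_{KH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wi}{\triangleleft}
\newcommand{\dd}{{\Downarrow}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
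\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The topos of the classifying groupoid for compact Hausdorff locales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the topos of equivariant sheaves on the localic groupoid $\GKH$ that classifies compact Hausdorff locales: it is the topos of presheaves on the homotopy category of finite complexes. The hypercomplete sheaves of spaces on the associated stack are the presheaves on the $\infty$-category of finite homotopy types, and the equivariant compact Hausdorff locales are the endofunctors of compact Hausdorff spaces that preserve cofiltered limits. For $C^*$-algebras the same method produces the asymptotic category of Connes and Higson.

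Informally, the topos dual to the object classifier is the one that classifies shapes.
\end{abstract}

\section{Introduction}

Henry and Townsend \cite{HT} construct a localic groupoid $\GKH$ whose principal bundles over a locale $X$ are the compact Hausdorff locales in $Sh(X)$, and they propose it as the dual of the object classifier. Manuell and Wrigley \cite{MW} found such a groupoid independently, extended the construction to all ``dual geometric'' theories, and argued for a theory of dual toposes. On the discrete side much more than existence is known. The object classifier is the topos $[\mathbf{FinSet},\Set]$, and this formula lists all the pullback stable ways of building a set from a set. Our aim is to find the corresponding formula for $\GKH$. Writing $\Poly$ for the category of compact polyhedra and continuous maps, we prove (Theorem \ref{main}) that the topos of equivariant sheaves is
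\[
B(\GKH)\simeq[\Ho(\Poly)^{op},\Set].
\]
The left hand side depends only on the notions of proper map and local homeomorphism. Nevertheless it determines the homotopy category of finite complexes, up to splitting idempotents. Two compact Hausdorff spaces define isomorphic points of this topos exactly when they have the same shape in the sense of Borsuk and Marde\v{s}i\'c.

The theorem has two further parts. With sheaves of spaces in place of sheaves of sets we obtain the presheaves on the $\infty$-category $\Spc^{fin}$ of finite homotopy types. The higher object classifier is $\Fun(\Spc^{fin},\Spc)$, so the analogy of \cite{HT} becomes an actual duality of presentable $\infty$-categories. With compact Hausdorff locales in place of sheaves we obtain the endofunctors of compact Hausdorff spaces that preserve cofiltered limits. This category is the natural candidate for the dual topos of $\GKH$.

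The proof has three stages. First we show that a pullback stable construction, given only on objects and isomorphisms, extends uniquely to all morphisms (Proposition \ref{functorial}); the Sierpi\'nski homotopies of \cite{HT} are the tool here. Next we show that, for structures obtained by completing models of a Horn theory, pullback stable constructions are the same as functors on the structures in $\Set$ that preserve filtered colimits (Theorem \ref{general}). Finally we compute these functors for compact Hausdorff spaces. The second stage applies directly only to completely regular locales, and Urysohn's lemma can fail in a topos. We deal with this by mapping a closed sublocale of a cube onto any given compact Hausdorff locale, functorially and with convex fibres. In the last section we treat noncommutative $C^*$-algebras, and find that the morphisms between the points defined by two separable algebras are the asymptotic morphisms on which $E$-theory is built.

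Several ingredients have a history. The category of $\Set$-valued functors preserving filtered colimits is the Scott topos of \cite{HenryAEC,DiL}, and it is shown in \cite{LRV} that no such functor on commutative $C^*$-algebras is faithful. That continuity forces homotopy invariance goes back to Keesee \cite{Keesee}. The approximation of compact spaces by polyhedra is classical shape theory \cite{ES,MS}; see \cite[7.1]{HTT} and \cite{Lehner} for its form in higher topos theory. Endofunctors of compact spaces that preserve inverse limits were studied by Shchepin \cite{Shchepin}. The last section relies on the asymptotic $\infty$-category of Bunke and D\"unzinger \cite{BD}. To our knowledge the link between these subjects and the classifying groupoid is new.

\section{Background}

\subsection{Stacks and constructions}\label{stacks}

We refer to \cite{Elephant} for locales and toposes and to \cite{HTT} for $\infty$-categories. The base topos $\Set$ satisfies the axiom of choice, while arguments inside $Sh(X)$ are constructive. Questions of size are settled by using a larger universe. A functor is \emph{finitary} if it preserves filtered colimits; it is enough to test directed posets. We write $\Fun_\omega$ for the category of finitary functors.

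An \emph{indexed category} is a functor $\cC$ from $\Loc^{op}$ to $\infty$-categories. It is \emph{ordinary} if its values are ordinary categories, so that it is just a pseudo-functor. Discarding the non-invertible morphisms gives $\cC^{\cong}$. A \emph{construction} $F:\cC\to\cD$ is a natural transformation; thus it consists of functors $F_X:\cC(X)\to\cD(X)$ that commute coherently with pullback. Constructions form an $\infty$-category $\Nat(\cC,\cD)$. In particular $F_1$ is the component at the terminal locale.

Let $\KH_X$ be the category of compact Hausdorff locales in $Sh(X)$, so that $\KH=\KH_1$ is the category of compact Hausdorff spaces, and put
\[ \cK(X)=\KH_X^{op}. \]
We use the following results of \cite{HT}: $Sh$ and $\cK$ are stacks for effective descent morphisms (which include open surjections), and $\cK^{\cong}(X)\simeq Prin_{\GKH}(X)$ naturally in $X$. We also use a standard property of any ordinary stack $\cD$.
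\begin{itemize}
\item[(D)] Let $\mathcal{P}\to\mathcal{Q}$ be a fully faithful map of indexed groupoids such that each object of $\mathcal{Q}$ lies in the essential image after pullback along some effective descent morphism. Then $\Nat(\mathcal{Q},\cD)\to\Nat(\mathcal{P},\cD)$ is an equivalence.
\end{itemize}
Taking for $\mathcal{P}$ the trivial principal bundles, (D) identifies the categories of $\GKH$-equivariant sheaves and of $\GKH$-equivariant compact Hausdorff locales:
\begin{equation}\label{equivariant}
B(\GKH)\simeq\Nat(\cK^{\cong},Sh),\qquad \KH(\GKH)^{op}\simeq\Nat(\cK^{\cong},\cK).
\end{equation}

\subsection{Sheaves of spaces}\label{hyper}

We write $\Spc$ for the $\infty$-category of spaces and $Sh_\infty(X)$ for the $\infty$-topos of \emph{hypercomplete} sheaves of spaces on $X$. Its $0$-truncated objects form $Sh(X)$, and pullback preserves colimits and finite limits. In view of (\ref{equivariant}), a \emph{sheaf of spaces on} $\cC^{\cong}$ will mean an object of $\Nat(\cC^{\cong},Sh_\infty)$.

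A map in $Sh_\infty(X)$ is invertible if and only if it and all its iterated diagonals induce epimorphisms on the sheaves $\pi_0$. Hence pullback along a surjection of locales is conservative, and on a spatial locale the stalks are jointly conservative.

Let $\mathbb{S}_n$ be the locale with $Sh(\mathbb{S}_n)=[[n],\Set]$, where $[n]=\{0\leq\dots\leq n\}$. There are equivalences $Sh_\infty(X\times\mathbb{S}_n)\simeq\Fun([n],Sh_\infty(X))$, natural in $X$ and in $[n]\in\Delta$, and likewise for $Sh$.

\subsection{Normal distributive lattices}\label{ndl}

A distributive lattice $D$ is \emph{normal} if whenever $a\vee b=1$ there are $a',b'$ with $a'\wedge b'=0$ and $a'\vee b=1=a\vee b'$. Write $b\wi a$ if there is a \emph{witness} $w$ with $b\wedge w=0$ and $a\vee w=1$. This relation is compatible with finite meets and joins. The following facts hold in any topos \cite[Section 2]{HTpre}. If $D$ is normal then $\wi$ interpolates, and $a\vee b=1$ implies $a'\vee b=1$ for some $a'\wi a$. The ideals $I$ such that every $b\in I$ satisfies $b\wi a$ for some $a\in I$ form a compact regular subframe $C(D)$ of the frame $\Idl(D)$ of all ideals. The map $a\mapsto\dd a=\{b\mid b\wi a\}$ is a lattice homomorphism $D\to C(D)$, and a homomorphism $f$ induces a frame homomorphism $C(f)(I)={\downarrow}f(I)$. Let $c(D)$ be the locale with frame $C(D)$. For a compact Hausdorff locale $K$ the lattice $\cO K$ is normal and $c(\cO K)\cong K$, naturally in $K$.

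Since $I=\bigcup_{a\in I}\dd a$ for $I\in C(D)$, the generalised points of $c(D)$ are the \emph{regular prime filters}: the prime filters $x$ such that each $a\in x$ has some $b\in x$ with $b\wi a$. The map $c(f)$ sends $x'$ to $\{a\mid\exists b\wi a,\ f(b)\in x'\}$. These descriptions are geometric, so $c$ commutes with pullback \cite{SVW}.

\section{Presentations}

For a coherent theory $T$, let $\Mod_T(X)$ be the category of $T$-models in $Sh(X)$. The next definition abstracts the relation between a structure and its completion.

\begin{definition}
A \emph{presentation} of an ordinary indexed category $\cC$ is a coherent theory $T$ together with a construction $c:\Mod_T\to\cC$ such that:
\begin{itemize}
\item[(P1)] There is a set of coherent axioms on a homomorphism of $T$-models that are satisfied by $f$ in $Sh(X)$ exactly when $c_X(f)$ is invertible. We call such an $f$ a \emph{weak equivalence}.
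\item[(P2)] For each $X$ there is a functor $u_X:\cC(X)\to\Mod_T(X)$ such that $c_Xu_X\cong Id$, and $u_Xc_X$ is joined to $Id$ by a zigzag of natural weak equivalences.
\end{itemize}
It is a \emph{Horn presentation} if $T$ is a Horn theory. An indexed category is \emph{admissible} if it is presented or is $Sh_\infty$.
\end{definition}

The functors $u_X$ are not required to commute with pullback. Each $\Mod_T$ is presented by the identity, so in particular $Sh$ is presented.

\begin{lemma}\label{presented}
Let $c:\Mod_T\to\cC$ be a presentation.
\begin{itemize}
\item[(i)] For each small category $J$, the functor $\Fun(J,\Mod_T(X))\to\Fun(J,\cC(X))$ is the $\infty$-categorical localisation at the pointwise weak equivalences. For any $\cD$, composition with $c$ identifies $\Nat(\cC,\cD)$ with the full subcategory of $\Nat(\Mod_T,\cD)$ on the constructions that invert weak equivalences.
\item[(ii)] There are equivalences $\cC(X\times\mathbb{S}_n)\simeq\Fun([n],\cC(X))$, natural in $X$ and $[n]$, compatible with $c$, and equal to the identity for $n=0$.
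\item[(iii)] The category $\cC(1)$ has filtered colimits and $c_1$ is finitary. A functor $\Phi$ on $\cC(1)$ is finitary if and only if $\Phi c_1$ is.
\item[(iv)] Pullback along a surjection is conservative, and on a spatial locale the stalks are jointly conservative.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (P2), applied pointwise, $u_X$ provides an inverse to the functor induced by $c_X$ on the localisation. The second claim follows because $\Nat(\cC,\cD)$ is the end of the categories $\Fun(\cC(X),\cD(Y))$.

(ii) Coherent axioms are checked pointwise in a diagram topos. So the natural equivalence $\Mod_T(X\times\mathbb{S}_n)\simeq\Fun([n],\Mod_T(X))$ matches weak equivalences with pointwise weak equivalences. Now localise.

(iii) Models of coherent axioms are closed under filtered colimits. Hence for filtered $J$ both functors in the adjunction $\colim\dashv\mathrm{const}$ between $\Fun(J,\Mod_T(1))$ and $\Mod_T(1)$ preserve weak equivalences, and the adjunction passes to the localisations. For the last claim, every diagram in $\cC(1)$ lifts along $c_1$ by (P2).

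(iv) A morphism $g$ is invertible if and only if $u_X(g)$ satisfies the axioms of (P1). Coherent axioms are reflected by any jointly conservative family of inverse image functors.
\end{proof}

\begin{proposition}\label{Kpresented}
The theory of normal distributive lattices and the construction $c$ of Section \ref{ndl} form a presentation of $\cK$.
\end{proposition}

\begin{proof}
We claim that $f:D\to D'$ is a weak equivalence if and only if:
\begin{itemize}
\item[(W1)] $f(a)=1$ and $a\wi b$ imply $b=1$;
\item[(W2)] if $a'\vee b'=1$ in $D'$, there are $a,b\in D$ with $a\vee b=1$, $f(a)\leq a'$ and $f(b)\leq b'$.
\end{itemize}
Suppose $C(f)$ is invertible. In (W1) we have $C(f)(\dd b)=1$, so $\dd b=1$ and $b=1$. In (W2) the preimages of $\dd a'$ and $\dd b'$ have join $1$, so they contain suitable $a$ and $b$.

Conversely assume (W1) and (W2). Let $C(f)(I)\subseteq C(f)(J)$ and $a\in I$. Choose $a\wi a_1\in I$ with witness $w$, and $w_1\wi w$ with $a_1\vee w_1=1$. Choose $b\wi b_1$ in $J$ with $f(a_1)\leq f(b)$. Then $f(b\vee w_1)=1$ and $b\vee w_1\wi b_1\vee w$, so $b_1\vee w=1$. Thus $a\leq b_1$, so $I\subseteq J$, and $C(f)$ is injective. Next let $b'\in J'\in C(D')$, and choose $b'\wi a'\in J'$ with witness $w'$. By (W2) there are $a,w$ with $a\vee w=1$, $f(a)\leq a'$ and $f(w)\leq w'$. Choose $a_1\wi a$ with $a_1\vee w=1$. Then $b'\leq f(a_1)$, so $b'\in C(f)(\dd a)\subseteq J'$. Hence $J'$ is a join of elements of the image, and $C(f)$ is surjective. This proves (P1).

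For (P2) take $u_X=\cO$ and the natural zigzag $D\to\Idl(D)\leftarrow C(D)$. If $I\vee J=1$ in $\Idl(D)$ then $a\vee b=1$ for some $a\in I$ and $b\in J$. It follows that $\Idl(D)$ is normal and that both maps satisfy (W2), using $\dd a$ and $\dd b$ for the second. Both maps reflect $1$, which gives (W1).
\end{proof}

This is not a Horn presentation. The next two examples are.

\begin{example}\label{cstar}
Let $\cA(X)$ be the category of $C^*$-algebras in $Sh(X)$ as in \cite{BM}, but not required to be commutative or unital. Norms are upper real numbers, and pullback is inverse image followed by completion. A \emph{pre-$C^*$-algebra} is a $*$-algebra $M$ over $\mathbb{Q}[i]$ with subsets $M_q$, for positive rationals $q$, such that
\begin{gather*}
0\in M_q,\qquad M_q^*\subseteq M_q,\qquad M_q+M_r\subseteq M_{q+r},\qquad M_qM_r\subseteq M_{qr},\\
\lambda M_q\subseteq M_{qr}\ \text{ for }|\lambda|\leq r,\qquad (a\in M_r\ \wedge\ a^*a\in M_{q^2})\Rightarrow a\in M_q.
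\end{gather*}
This is a Horn theory. On $M_b=\bigcup_qM_q$ the formula $\|a\|=\inf\{q\mid a\in M_q\}$ defines a $C^*$-seminorm, and we let $c(M)$ be the separated completion. For $f:M\to M'$, the map $c(f)$ is invertible if and only if $M_b\to M'_b$ is isometric with dense image. This is expressed by the coherent axioms
\begin{gather*}
(a\in M_s\ \wedge\ f(a)\in M'_q)\Rightarrow a\in M_r\qquad(q<r),\\
b\in M'_q\Rightarrow\exists a\,(a\in M_{q+1}\ \wedge\ b-f(a)\in M'_\varepsilon).
\end{gather*}
Let $u(A)$ be $A$ with its closed balls. The zigzag $M\leftarrow M_b\to uc(M)$ gives (P2). Inverse images preserve weak equivalences, so $c$ commutes with pullback. Thus $\cA$ has a Horn presentation.
\end{example}

\begin{example}\label{cr}
Let $\cK_{cr}\subseteq\cK$ consist of the completely regular locales. By Gelfand duality in Grothendieck toposes \cite{BM}, $\cK_{cr}(X)$ is equivalent to the category of commutative unital $C^*$-algebras in $Sh(X)$. The spectrum of $c(M)$ is the locale of contractive characters of $M_b$; it classifies a propositional geometric theory built from $M_b$, so it commutes with pullback. Adding commutativity and a unit $1\in M_1$ to the previous example therefore gives a Horn presentation of $\cK_{cr}$. Note that $\cK_{cr}(1)=\cK(1)$.
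\end{example}

\section{Functoriality from Sierpi\'nski homotopies}

Every admissible indexed category $\cC$ comes with natural equivalences
\[ \theta:\cC(X\times\mathbb{S}_n)\simeq\Fun([n],\cC(X)). \]
We deduce that constructions on $\cC^{\cong}$ are automatically functorial. For an $\infty$-category $E$, let $\Sq(E)$ be the simplicial $\infty$-category $[n]\mapsto\Fun([n],E)$. The following lemma is a special case of known results on the squares functor (see \cite{LR}); we include a direct proof.

\begin{lemma}\label{squares}
The functor $\Sq$ has a left adjoint $L$, and for an ordinary category $E$ the counit $L\Sq(E)\to E$ is an equivalence.
\end{lemma}

\begin{proof}
The left adjoint is the coend $L(A)=\int^{[n]}[n]\times A_n$. So $L\Sq(E)$ is the colimit, in $\infty$-categories, of the diagram
\[ Z(\alpha:[m]\to[n])=[m]\times\Fun([n],E), \]
in which a factorisation $\alpha=\gamma\alpha'\beta$ gives the map $Z(\alpha)\to Z(\alpha')$, $(j,x)\mapsto(\beta j,x\gamma)$. The structure map $\iota:E=Z(Id_{[0]})\to L\Sq(E)$ is a section of the counit. It suffices to show that $\iota$ has a right inverse.

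Define endofunctors of $Z(\alpha)$ by
\[ \lambda(j,x)=\bigl(j,\ k\mapsto x(\min(k,\alpha j))\bigr),\qquad \kappa(j,x)=\bigl(j,\ k\mapsto x(\alpha j)\bigr). \]
These functors, and the evident transformations $Id\leftarrow\lambda\to\kappa$, are strictly natural in $\alpha$, so they pass to the colimit. Every object of the colimit comes from some $(j,x)\in Z(\alpha)$. The maps $Z(\alpha)\leftarrow Z(\alpha j:[0]\to[n])\to Z(Id_{[0]})$ identify the components of the two transformations at this object with their values at $k=\alpha j$, which are identities. So $Id\simeq\kappa$ on $L\Sq(E)$. But $\kappa$ factors through the diagram $\alpha\mapsto[m]\times E$. The colimit of this diagram is $L$ of the constant simplicial object $E$, which is $E$, and it maps to $L\Sq(E)$ by $\iota$. Hence the identity factors through $\iota$.
\end{proof}

\begin{proposition}\label{functorial}
Let $\cC$ be presented and $\cD$ admissible. Then every construction $\cC\to\cD$ commutes with the equivalences $\theta$, naturally in $X$ and $[n]$, and restriction $\Nat(\cC,\cD)\to\Nat(\cC^{\cong},\cD)$ is an equivalence.
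\end{proposition}

\begin{proof}
Write $\Map$ for spaces of natural transformations. By Lemma \ref{squares}, applied at each locale, $\Sq:\Map(\cC,\cD)\to\Map(\Sq\cC,\Sq\cD)$ is an equivalence; its inverse is evaluation at $[0]$. Sending $F$ to the family $F_{X\times\mathbb{S}_n}$, transported along $\theta$, defines another section of evaluation at $[0]$. It therefore agrees with $\Sq$, which is the first claim.

Let $N(E)_n=\Fun([n],E)^{\cong}$ be the Rezk nerve, which embeds $\infty$-categories fully faithfully in simplicial spaces. We have $N(\cC(X))_n\simeq\cC^{\cong}(X\times\mathbb{S}_n)$, and similarly for $\cD$. Evaluation at the locales $X\times\mathbb{S}_n$ thus defines
\[ e:\Map(\cC^{\cong},\cD)=\Map(\cC^{\cong},\cD^{\cong})\to\Map(N\cC,N\cD)\simeq\Map(\cC,\cD). \]
If $r$ denotes restriction then $re\simeq Id$, by taking $n=0$, and $er\simeq Id$ by the first paragraph. We have used only the equivalences $\theta$ of $\cD$, so the argument also applies to each $\Fun([k],\cD)$. Hence $r$ is an equivalence of $\infty$-categories.
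\end{proof}

Let $\pt(Y)$ be the poset of points of a locale $Y$. Monotone maps $[n]\to\pt(Y)$ are the same as locale maps $\mathbb{S}_n\to Y$, and a poset is the colimit of its simplices. So for admissible $\cC$ the equivalences $\theta$ assemble into a \emph{stalk diagram} functor
\[ \st:\cC(Y)\to\Fun(\pt(Y),\cC(1)). \]
For $\Mod_T$ and $Sh_\infty$ it gives the usual stalks and specialisation maps.

For a poset $J$ let $A(J)$ be the locale of upper subsets of $J$, so that $Sh(A(J))=[J,\Set]$. Its points are the ideals of $J$. Each is a directed join of principal ideals, which we identify with the elements of $J$.

\begin{lemma}\label{stalks}
Let $\cC$ be presented and $\cD$ admissible.
\begin{itemize}
\item[(i)] For a construction $F:\cC\to\cD$ we have $\st(F_YM)\simeq F_1\circ\st(M)$, naturally in $M\in\cC(Y)$.
\item[(ii)] The stalk diagram of any object of $\cD(Y)$ sends directed joins to colimits.
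\item[(iii)] Taking stalks at the elements of $J$ is an equivalence $\cC(A(J))\simeq\Fun(J,\cC(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the first claim of Proposition \ref{functorial}. Part (ii) holds for sheaves, and so for models, because the neighbourhood filter of a directed join of points is the union of their neighbourhood filters. It then holds for presented $\cD$ by (i) and Lemma \ref{presented}(iii). Part (iii) holds for $\Mod_T$, and follows in general by localising.
\end{proof}

\section{Constructions and finitary functors}

\begin{proposition}\label{points}
Let $T$ be a coherent theory, $\cD$ an admissible indexed category and $F,G:\Mod_T\to\cD$ constructions.
\begin{itemize}
\item[(i)] The functor $F_1$ is finitary.
\item[(ii)] A morphism $\alpha:F\to G$ is invertible if $\alpha_1$ is.
\item[(iii)] If $T$ is part of a presentation and $F_1$ inverts weak equivalences, then so does every $F_X$.
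\end{itemize}
\end{proposition}

\begin{proof}
(i) A diagram of models indexed by a directed poset $J$ is a model $M$ over $A(J)$. Its stalk at the join of all the points $j\in J$ is $\colim M_j$. By Lemma \ref{stalks}(i) and (ii), $F_1$ preserves this colimit.

(ii) The classifying topos $[T]$ has enough points by Deligne's theorem. By \cite{BuMo} there is therefore an open surjection $Sh(Y)\to[T]$ with $Y$ a topological space. Let $N$ be the model that it classifies. Then $\alpha_N$ is invertible on stalks, so it is invertible. Now let $M\in\Mod_T(X)$. The pullback of $Sh(Y)\to[T]$ along the classifying map of $M$ is an open surjection of locales $q:X'\to X$, and $q^*M$ is a pullback of $N$. So $q^*\alpha_M$ is invertible, and hence so is $\alpha_M$.

(iii) By (P1), weak equivalences are the models of a coherent theory $T_W$. Apply (ii) to the morphism $F\circ\mathrm{dom}\to F\circ\mathrm{cod}$ of constructions on $\Mod_{T_W}$.
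\end{proof}

\begin{proposition}\label{horn}
If $T$ is a Horn theory and $\cD$ is admissible, then $F\mapsto F_1$ is an equivalence $\Nat(\Mod_T,\cD)\simeq\Fun_\omega(\Mod_T(1),\cD(1))$.
\end{proposition}

\begin{proof}
Let $\cF$ be the category of finitely presented models. Then $\Mod_T(1)=\Ind(\cF)$, so the right hand side is $\Fun(\cF,\cD(1))$. Recall also that $[\cF,\Set]$ classifies $T$.

\emph{Suppose first that $\cD$ is presented}, by $c':\Mod_{T'}\to\cD$. Given $\Phi:\cF\to\cD(1)$, the functor $u'_1\Phi$ is a $T'$-model in $[\cF,\Set]$. It therefore defines a construction $\Mod_T\to\Mod_{T'}$, whose composite with $c'$ restricts to $\Phi$. This proves essential surjectivity.

Now let $F,G$ be constructions and $\beta:F_1\to G_1$. For a model $N$ over a locale $A(J)$, Lemma \ref{stalks} gives a unique map $\beta_N:F(N)\to G(N)$ whose stalk at each $j\in J$ is $\beta_{N_j}$. By passing to directed joins, its stalk at every point $y$ is $\beta_{N_y}$. It follows that $\beta_N$ is natural in $N$, and that $g^*\beta_N=\beta_{g^*N}$ for every locale map $g:A(J')\to A(J)$.

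For an arbitrary locale $X$ let $\hat X=A(\cO(X)^{op})$, whose sheaves are the presheaves on $X$, and let $i_X:X\to\hat X$ be the embedding given by sheafification. If $M\in\Mod_T(X)$ then $i_{X*}M$ is a model, because $T$ is Horn, and $i_X^*i_{X*}M\cong M$. So a morphism $\alpha:F\to G$ with $\alpha_1=\beta$ must be given by
\[ \alpha_M=i_X^*\beta_{i_{X*}M}. \]
This formula is natural in $M$ and gives $\beta$ for $X=1$. It remains to check that it commutes with pullback. A map $f:Y\to X$ induces $\hat f:\hat Y\to\hat X$ with $\hat fi_Y=i_Xf$, and the canonical homomorphism $\hat f^*i_{X*}M\to i_{Y*}f^*M$ is inverted by $i_Y^*$. Hence
\[ f^*\alpha_M=i_Y^*\beta_{\hat f^*i_{X*}M}=i_Y^*\beta_{i_{Y*}f^*M}=\alpha_{f^*M}. \]

\emph{Suppose now that $\cD=Sh_\infty$.} Let $\mathcal{E}$ be the category of pairs $(X,M)$ with $M\in\Mod_T(X)$, where a morphism $(X,M)\to(Y,N)$ consists of $f:Y\to X$ and $f^*M\to N$. Sending $F$ to the functor $(X,M)\mapsto\Gamma(X,F_XM)$ embeds $\Nat(\Mod_T,Sh_\infty)$ fully faithfully in $\Fun(\mathcal{E},\Spc)$. This is the usual comparison of small and big sites. Indeed, a construction is a family of sheaves with coherent maps $F_XM\to f_*F_YN$, subject to conditions. Constructions thus form a full subcategory of the functors on triples $(X,M,U)$ with $U$ open in $X$. They invert the maps $(X,M,U)\to(U,M|_U,U)$, and these maps are the units of a reflection of the category of triples onto $\mathcal{E}$.

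For $P\in\cF$ let $h_P(M)$ be the sheaf $U\mapsto\Hom(P,M(U))$. It is a finite limit of sorts and relations of $M$, so $h_P$ is a construction. As a functor on $\mathcal{E}$ it is corepresented by $(1,P)$. The Yoneda lemma gives
\[ \Map(h_P,F)\simeq F_1(P). \]
Colimits of constructions exist and are computed pointwise. So restriction $R:\Nat(\Mod_T,Sh_\infty)\to\Fun(\cF,\Spc)$ preserves colimits, and it has a left adjoint sending $\Hom(P,-)$ to $h_P$. The unit is invertible on corepresentable functors, and so on all functors. Finally $R$ is conservative by Proposition \ref{points}(i) and (ii). Hence it is an equivalence.
\end{proof}

\begin{theorem}\label{general}
If $\cC$ has a Horn presentation and $\cD$ is admissible, then both restriction functors
\[ \Nat(\cC^{\cong},\cD)\longleftarrow\Nat(\cC,\cD)\longrightarrow\Fun_\omega(\cC(1),\cD(1)) \]
are equivalences.
\end{theorem}

\begin{proof}
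The first is Proposition \ref{functorial}. By Lemma \ref{presented}(i), $\Nat(\cC,\cD)$ consists of the constructions on $\Mod_T$ that invert weak equivalences. By Propositions \ref{horn} and \ref{points}(iii), these correspond to the finitary functors on $\Mod_T(1)$ that invert weak equivalences. By Lemma \ref{presented}(i) and (iii), those are the finitary functors on $\cC(1)$.
\end{proof}

\section{Finitary functors on compact Hausdorff spaces}

This section takes place in $\Set$. Put $I=[0,1]$. We write $C(K,L)$ for the space of continuous maps with the compact-open topology, and $\Map(K,L)$ for its singular complex. The category $\Poly\subseteq\KH$ consists of the spaces homeomorphic to finite, possibly empty, simplicial complexes. With the mapping spaces $\Map$ it presents $\Spc^{fin}$.

We use two classical facts. Every compact Hausdorff space is a cofiltered limit of polyhedra \cite[X.10]{ES}. And if $K=\lim K_j$ is a cofiltered limit in $\KH$, then an open subset of $K_i$ that contains the image of $K$ contains the image of some $K_j$.

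\begin{lemma}\label{homotopy}
A finitary functor $\Phi:\KH^{op}\to\Spc$ inverts the projections $K\times I\to K$. A finitary functor from $C^*$-algebras to $\Spc$ inverts the inclusions $A\to C(I,A)$.
\end{lemma}

\begin{proof}
First let $\Psi:\KH^{op}\to\Set$ be finitary, let $x\in\Psi(K\times I)$, and let $x_t\in\Psi(K)$ be the restriction of $x$ to $K\times\{t\}$. This subspace is the limit of the $K\times V$, where $V$ runs over the closed neighbourhoods of $t$. So $x$ agrees with the pullback of $x_t$ on some $K\times V$. Hence $t\mapsto x_t$ is locally constant, and so constant. Thus $\Psi$ identifies homotopic maps and inverts homotopy equivalences.

Apply this to $\pi_0\Phi$ and to the sets of free homotopy classes $[S^n,\Phi(-)]$. We find that restriction $r:\Phi(K\times I)\to\Phi(K\times\{0\})$ is bijective on components and on free homotopy classes of maps from spheres. It has a section given by the projection, so it is surjective on homotopy groups. It is injective on them because a freely null-homotopic class is trivial.

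The same proof works for $C^*$-algebras, using $A=\colim_VC(V,A)$.
\end{proof}

\begin{lemma}\label{approx}
Let $K=\lim K_j$ be a cofiltered limit in $\KH$ and let $P$ be a polyhedron. The maps that factor through some $K_j$ are dense in $C(K,P)$, and $\colim\Map(K_j,P)\to\Map(K,P)$ is an equivalence.
\end{lemma}

\begin{proof}
Embed $P$ as a subpolyhedron of $\mathbb{R}^N$, and choose $\delta>0$ and a retraction $r$ of the closed $2\delta$-neighbourhood of $P$ onto $P$. Let $n\geq0$, and let $a:K_i\times\partial\Delta^n\to P$ and $b:K\times\Delta^n\to P$ agree on $K\times\partial\Delta^n$. It suffices to extend $a$ to some $b':K_j\times\Delta^n\to P$ whose pullback to $K\times\Delta^n$ is homotopic to $b$ relative to the boundary.

By the Stone--Weierstrass theorem there is $g:K_j\times\Delta^n\to\mathbb{R}^N$ with $|g-b|<\delta$ on $K\times\Delta^n$. After increasing $j$, the map $g$ takes values within $\delta$ of $P$ and $|g-a|<\delta$ on $K_j\times\partial\Delta^n$. By Tietze's theorem $a-g$ extends to a map $h$ on $K_j\times\Delta^n$ with $|h|\leq\delta$. Take $b'=r(g+h)$, and apply $r$ to the linear homotopy from $g+h$ to $b$. The case $n=0$, with $\delta$ tending to $0$, gives density.
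\end{proof}

\begin{proposition}\label{scott}
Restriction to polyhedra gives an equivalence
\[ \Fun_\omega(\KH^{op},\Spc)\simeq\PSh(\Spc^{fin}), \]
under which $\Map(-,P)$ corresponds to the presheaf represented by $P$.
\end{proposition}

\begin{proof}
Let $\mathcal{H}$ be the $\infty$-category of compact Hausdorff spaces with the mapping spaces $\Map$. As $\KH$ has the cylinders $K\times I$, the functor $\KH\to\mathcal{H}$ is the localisation at the projections $K\times I\to K$ \cite[1.3.4.7]{HA}. By Lemma \ref{homotopy} the finitary functors therefore form a full subcategory of $\PSh(\mathcal{H})$, and it is closed under colimits.

Left Kan extension along the full inclusion $\Spc^{fin}\subseteq\mathcal{H}$ is fully faithful, preserves colimits and sends $P$ to $\Map(-,P)$. By Lemma \ref{approx} it lands in the finitary functors. For finitary $\Phi$, the counit from the extension of $\Phi|_{\Spc^{fin}}$ to $\Phi$ is a map of finitary functors that is invertible on polyhedra. It is therefore invertible.
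\end{proof}

Call a functor $G:\Poly\to\KH$ \emph{continuous} if all the maps $C(P,Q)\to C(GP,GQ)$ are continuous.

\begin{proposition}\label{cts}
Restriction is an equivalence from the category of endofunctors of $\KH$ that preserve cofiltered limits to the category of continuous functors $\Poly\to\KH$.
\end{proposition}

\begin{proof}
Let $G$ preserve cofiltered limits and let $f_n\to f$ in the metrisable space $C(P,Q)$. Put $T_m=\{m,m+1,\dots,\infty\}$, so that the sequence is a map $\bar f:P\times T_0\to Q$. Let $g:GQ\to\mathbb{R}$ be continuous. The functions $g\circ G(\bar f)$ and $g\circ G(f\circ\mathrm{pr})$ agree on $G(P\times\{\infty\})=\lim_mG(P\times T_m)$, so they differ by less than a given $\varepsilon$ on some $G(P\times T_m)$. Then $|g\circ G(f_n)-g\circ G(f)|<\varepsilon$ for $n\geq m$. So $G$ is continuous on $\Poly$.

Conversely let $G:\Poly\to\KH$ be continuous, and let $\hat G$ be its right Kan extension. A point $\xi$ of $\hat G(K)$ assigns to each $f:K\to P$ a point $\xi(f)\in GP$, naturally in the polyhedron $P$. We claim:
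\begin{itemize}
\item[(U)] For each $P$ and each neighbourhood $E$ of the diagonal of $GP$ there is $\delta>0$ such that $(\xi(f),\xi(g))\in E$ for all $K$, all $\xi\in\hat G(K)$ and all $f,g:K\to P$ with $d(f,g)<\delta$.
\end{itemize}
Triangulate $P\times P$ so that the diagonal is a full subcomplex. Let $t$ be the sum of the barycentric coordinates at the vertices off the diagonal, and put $N_s=\{t\leq s/2\}$ for $0\leq s\leq1$. Multiplying $t$ by $s$ along the join lines defines maps $\phi_s:N_1\to N_s$ that depend continuously on $s$ and are homeomorphisms for $s>0$. The two projections satisfy $p_1\phi_0=p_2\phi_0$. By continuity of $G$, the map $(Gp_1,Gp_2)$ therefore sends $G(N_s)$ into $E$ for some $s>0$. Choose $\delta$ so that $N_s$ contains all pairs at distance less than $\delta$. Then $(f,g)$ factors through the polyhedron $N_s$, and (U) follows from naturality.

Now let $K=\lim K_j$, with projections $\pi_j$. By (U) and the density in Lemma \ref{approx}, $\hat G(K)\to\lim\hat G(K_j)$ is injective. Given a compatible family $(\xi_j)$, put $\xi(f\pi_j)=\xi_j(f)$. Two such maps that are at distance less than $\delta$ on $K$ are so already on some $K_{j'}$. By (U), $\xi$ is thus well defined and uniformly continuous on a dense subset of $C(K,P)$. It extends to $C(K,P)$, and the extension is natural in $P$ by continuity. So $\hat G$ preserves cofiltered limits.

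Finally $\hat G$ restricts to $G$. And if an endofunctor $G$ preserves cofiltered limits, the unit from $G$ to the extension of $G|_{\Poly}$ is invertible on polyhedra, hence everywhere.
\end{proof}

The last result of this section is a variant of the classical approximate selection argument.

\begin{lemma}\label{convex}
Let $K\in\KH$, let $S$ be a set, and let $K'\subseteq K\times I^S$ be a closed subset whose fibres over $K$ are non-empty and convex. Then every finitary $\Phi:\KH^{op}\to\Spc$ inverts $K'\to K$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the set of closed neighbourhoods of $K'$ with convex fibres. It is closed under finite intersections, and we claim that $\bigcap\mathcal{N}=K'$. If $(x,v)\notin K'$, there are a continuous linear functional $\ell$ and a real $t<\ell(v)$ with $\ell<t$ on the fibre $K'_x$. By compactness there is an open $U\ni x$ such that $\ell<t$ on $K'_y$ for all $y\in\overline U$. The complement of $U\times\{\ell>t\}$ lies in $\mathcal{N}$ and omits $(x,v)$.

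Let $N\in\mathcal{N}$. There are a finite open cover $(V_k)$ of $K$ and points $v_k\in I^S$ with $V_k\times\{v_k\}\subseteq N$. A partition of unity combines these into a section of $N\to K$, and $N$ deforms linearly onto that section. By Lemma \ref{homotopy}, $\Phi(K)\to\Phi(N)$ is invertible. Hence so is $\Phi(K)\to\colim_{N}\Phi(N)\simeq\Phi(K')$.
\end{proof}

\section{The topos of $\GKH$}

We need two ways of comparing $\cK$ with an indexed category that has a Horn presentation. The first is known (compare the constructive Urysohn lemma of \cite{HenryGelfand}).

\begin{lemma}\label{urysohn}
Every $K\in\KH_X$ becomes completely regular after pullback along some open surjection.
\end{lemma}

\begin{proof}
Any inhabited sheaf admits a surjection from $\mathbb{N}$ after pullback along an open surjection, namely the locale of such surjections (see \cite[V.3]{JT}, \cite[C5.2]{Elephant}). So we may assume that $K=c(D)$ with a surjection $e:\mathbb{N}\to D$, and then that the inhabited set $\{(m,n,k)\mid e_m\wi e_k\wi e_n\}$ is enumerated too. If $e_m\wi e_n$, the first triple in the enumeration that begins with $(m,n)$ selects the index of an interpolant. Iterating this selection gives a scale, indexed by the dyadic rationals, between any $b\wi a$. The map $\dd$ preserves scales, the opens $\dd a$ form a basis, and $\dd a=\bigvee_{b\wi a}\dd b$. So $K$ is completely regular.
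\end{proof}

This suffices for constructions with values in an ordinary stack. For sheaves of spaces we avoid descent, and instead replace $K$ by a locale that can be built from any distributive lattice. Let $DL$ and $NDL$ be the theories of distributive and of normal distributive lattices. The first is a Horn theory.

For a distributive lattice $D$ in $Sh(X)$, the cube $I^D$ is a compact Hausdorff locale by the constructive Tychonoff theorem \cite{Vickers}. Let $\rho(D)\subseteq I^D$ be the closed sublocale of those $\varphi$ that satisfy
\begin{itemize}
\item[(R1)] $\varphi(a)+\varphi(b)\leq1$ whenever $a\wedge b=0$;
\item[(R2)] $\max_k\varphi(a_k)=1$ whenever $a_1\vee\dots\vee a_n=1$, with $n\geq1$.
\end{itemize}
Homomorphisms act by precomposition. The definition is geometric, so it gives a construction $\rho:\Mod_{DL}\to\cK$.

\begin{lemma}\label{rho}
For normal $D$ there is a locale map $\eta_D:\rho(D)\to c(D)$, natural in $D$ and compatible with pullback. If $D$ is in $\Set$, every finitary functor $\KH^{op}\to\Spc$ inverts $\eta_D$.
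\end{lemma}

\begin{proof}
We argue with generalised points, and put
\[ \eta(\varphi)=\{a\mid\exists b\wi a,\ \varphi(b)>0\}. \]
By (R1) and (R2):
\begin{itemize}
\item[($*$)] if $b\wi a$ has witness $w$ and $\varphi(b)>0$, then $\varphi(w)<1$ and $\varphi(a)=1$.
\end{itemize}
We check that $\eta(\varphi)$ is a regular prime filter. It is upward closed, contains $1$, and is regular by interpolation. It does not contain $0$, by ($*$) and $2\varphi(0)\leq1$.

Let $a,a'\in\eta(\varphi)$. Choose $b\wi d\wi a$ and $b'\wi d'\wi a'$ with $\varphi(b),\varphi(b')>0$, and witnesses $w,w'$ for $b\wi d$ and $b'\wi d'$. Then $(d\wedge d')\vee w\vee w'=1$, so $\varphi(d\wedge d')=1$ by ($*$) and (R2). As $d\wedge d'\wi a\wedge a'$, we get $a\wedge a'\in\eta(\varphi)$.

Let $b\wi a\vee a'$ have witness $w$, with $\varphi(b)>0$. By normality there are $d\wi a$ and $d'\wi a'$ with $d\vee d'\vee w=1$. Then $\max(\varphi(d),\varphi(d'))=1$, so $a\in\eta(\varphi)$ or $a'\in\eta(\varphi)$.

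Thus $\eta_D$ is a locale map. It is given by a geometric formula, so it is compatible with pullback. For $f:D\to D'$ and $\varphi'\in\rho(D')$, ($*$) gives $c(f)(\eta(\varphi'))\subseteq\eta(\varphi'f)$. The specialisation order of a regular locale is discrete, so equality holds and $\eta$ is natural.

Now let $D$ be in $\Set$ and $x\in c(D)$. If $\eta(\varphi)=x$ then $\varphi=1$ on $x$, by ($*$). Conversely, if $\varphi\in\rho(D)$ is $1$ on $x$, then $x\subseteq\eta(\varphi)$ by regularity of $x$, and so $x=\eta(\varphi)$. As $x$ is prime, (R2) is automatic for functions equal to $1$ on $x$. The fibre of $\eta_D$ over $x$ is therefore the set of $\varphi\in I^D$ that equal $1$ on $x$ and satisfy (R1). This set is convex and contains the characteristic function of $x$. Apply Lemma \ref{convex} to the closed embedding of $\rho(D)$ in $c(D)\times I^D$.
\end{proof}

\begin{proposition}\label{KHgeneral}
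Let $\cD$ be either a presented stack or $Sh_\infty$. Then both restriction functors
\[ \Nat(\cK^{\cong},\cD)\longleftarrow\Nat(\cK,\cD)\longrightarrow\Fun_\omega(\KH^{op},\cD(1)) \]
are equivalences.
\end{proposition}

\begin{proof}
The first is an equivalence by Propositions \ref{Kpresented} and \ref{functorial}. The second is well defined by Proposition \ref{points}(i) and Lemma \ref{presented}(iii).

Let $\cD$ be a presented stack. Lemma \ref{urysohn} and (D) give $\Nat(\cK^{\cong},\cD)\simeq\Nat(\cK_{cr}^{\cong},\cD)$. By Proposition \ref{functorial}, restriction $\Nat(\cK,\cD)\to\Nat(\cK_{cr},\cD)$ is then an equivalence. Now apply Theorem \ref{general} to Example \ref{cr}.

Let $\cD=Sh_\infty$; we construct an inverse to $F\mapsto F_1$. Let $\Phi$ be finitary. The functor $\rho_1$ is finitary by Proposition \ref{points}(i), so by Proposition \ref{horn} the functor $\Phi\rho_1$ extends uniquely to a construction $H^\Phi:\Mod_{DL}\to Sh_\infty$. On normal lattices in $\Set$ we have $\Phi\rho_1\simeq\Phi c_1$, by Lemma \ref{rho}. By Proposition \ref{points}(iii), the restriction of $H^\Phi$ to $\Mod_{NDL}$ therefore inverts weak equivalences over every locale. By Lemma \ref{presented}(i) there is a construction $E(\Phi):\cK\to Sh_\infty$, functorial in $\Phi$, with
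\[ E(\Phi)\circ c\simeq H^\Phi|_{\Mod_{NDL}}. \]
Then $E(\Phi)_1c_1\simeq\Phi\rho_1\simeq\Phi c_1$, so $E(\Phi)_1\simeq\Phi$, naturally in $\Phi$.

In the other direction let $F:\cK\to Sh_\infty$. Proposition \ref{horn} gives $H^{F_1}\simeq F\rho$. The morphism $F\eta:Fc\to F\rho$ of constructions on $\Mod_{NDL}$ is invertible over $1$ by Lemma \ref{rho}, so it is invertible by Proposition \ref{points}(ii). Thus $E(F_1)c\simeq Fc$, and so $E(F_1)\simeq F$, naturally in $F$.
\end{proof}

\begin{theorem}\label{main}
Let $\GKH$ be the classifying groupoid for compact Hausdorff locales.
\begin{itemize}
\item[(i)] Its topos of equivariant sheaves is
\[ B(\GKH)\simeq[\Ho(\Poly)^{op},\Set]. \]
\item[(ii)] The hypercomplete sheaves of spaces on its stack of principal bundles are
\[ \Nat(Prin_{\GKH},Sh_\infty)\simeq\PSh(\Spc^{fin}). \]
\item[(iii)] Its category $\KH(\GKH)$ of equivariant compact Hausdorff locales is equivalent to the category of endofunctors of $\KH$ that preserve cofiltered limits, and to the category of continuous functors $\Poly\to\KH$.
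\end{itemize}
The equivalences are given by taking stalks. At a compact Hausdorff space $K$, the presheaf represented by a polyhedron $P$ has stalk $[K,P]$ in \textup{(i)} and $\Map(K,P)$ in \textup{(ii)}.
\end{theorem}

\begin{proof}
Part (ii), with its formula for stalks, is Proposition \ref{KHgeneral} for $\cD=Sh_\infty$ followed by Proposition \ref{scott}. Finite limits of sheaves on the stack are computed pointwise, so the $0$-truncated objects on the left of (ii) form $\Nat(\cK^{\cong},Sh)$, which is $B(\GKH)$ by (\ref{equivariant}). Those on the right are the presheaves of sets on $\Ho(\Poly)$. This gives (i), and the formula for its stalks follows because stalks commute with truncation. Part (iii) follows from (\ref{equivariant}), Proposition \ref{KHgeneral} for $\cD=\cK$, and Proposition \ref{cts}.
\end{proof}

Recall that a \emph{shape morphism} $L\to K$ is a natural transformation $[K,-]\to[L,-]$ of functors on the homotopy category of polyhedra \cite{MS}. For compact spaces it is enough to use compact polyhedra.

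\begin{corollary}\label{shape}
\textup{(i)} Let $K^*,L^*:B(\GKH)\to\Set$ be the stalk functors at compact Hausdorff spaces $K$ and $L$. The natural transformations $K^*\to L^*$ are the shape morphisms $L\to K$. So $K$ and $L$ define isomorphic points of $B(\GKH)$ if and only if they have the same shape.

\textup{(ii)} For any geometric theory $T$, the constructions that assign a $T$-model to each compact Hausdorff locale correspond to the functors $\Ho(\Poly)^{op}\to\Mod_T(\Set)$. Each of them is a shape invariant.
\end{corollary}

\begin{proof}
(i) Stalk functors preserve colimits, so natural transformations between them correspond to natural transformations between their restrictions to representables.

(ii) Colimits and finite limits in $\Nat(\cK^{\cong},Sh)$ are computed pointwise, so such a construction is a $T$-model in this topos. A model in a presheaf topos is a functor into the models in $\Set$. Shape invariance follows from (i).
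\end{proof}

To compare with the discrete case, recall that the object classifier for $\infty$-toposes is $\Fun(\Spc^{fin},\Spc)$.

\begin{corollary}
The $\infty$-topos $\Nat(Prin_{\GKH},Sh_\infty)$ is the dual of the object classifier: it is equivalent to the $\infty$-category of colimit preserving functors $\Fun(\Spc^{fin},\Spc)\to\Spc$.
\end{corollary}

\begin{proof}
The object classifier is the free cocompletion of $(\Spc^{fin})^{op}$, so these functors form $\PSh(\Spc^{fin})$.
\end{proof}

\begin{remark}
This duality does not hold for ordinary toposes. The dual of $[\mathbf{FinSet},\Set]$ in the same sense is $[\mathbf{FinSet}^{op},\Set]$, which classifies Boolean algebras, and so only the Stone locales.

Hypercompleteness enters the proof through Proposition \ref{points}(ii). We do not know whether Theorem \ref{main}(ii) holds without it. Parts (i) and (iii) do not depend on this convention.
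\end{remark}

\section{Asymptotic morphisms}

We end with the noncommutative case. Let $\mathbf{C^*}=\cA(1)$, and let $\mathbf{C}^*_{sep}$ be its full subcategory of separable algebras. Write $\Fun_\sigma$ for the functors that preserve countable filtered colimits. We quote the following from \cite{BD}, taking the group there to be trivial.
\begin{itemize}
\item[(A1)] There is a functor $\mathbf{C}^*_{sep}\to\mathbf{A}$ that is universal among the homotopy invariant functors, preserving countable filtered colimits, to $\infty$-categories that have such colimits.
\item[(A2)] The set $\pi_0\Map_{\mathbf{A}}(A,B)$ is the set $[[A,B]]$ of homotopy classes of asymptotic morphisms \cite{CH}.
\item[(A3)] The $\infty$-category $\mathbf{A}$ is compactly assembled. That is, if $\hat{\mathbf{A}}\subseteq\PSh(\mathbf{A})$ is the free completion of $\mathbf{A}$ under countable filtered colimits, the colimit functor $\hat{\mathbf{A}}\to\mathbf{A}$ has a left adjoint.
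\end{itemize}

\begin{theorem}\label{asymptotic}
The hypercomplete sheaves of spaces on the indexed groupoid of $C^*$-algebras are
\[ \Nat(\cA^{\cong},Sh_\infty)\simeq\Fun_\omega(\mathbf{C^*},\Spc)\simeq\Fun_\sigma(\mathbf{A},\Spc). \]
For separable $A$ and $B$, the space of natural transformations from the stalk functor at $A$ to the stalk functor at $B$ is $\Map_{\mathbf{A}}(A,B)$. Its set of components is $[[A,B]]$.
\end{theorem}

\begin{proof}
The first equivalence is Theorem \ref{general} for Example \ref{cstar}.

The category $\mathbf{C^*}$ is locally $\aleph_1$-presentable, and its $\aleph_1$-presentable objects are the separable algebras. So functors on $\mathbf{C}^*_{sep}$ correspond to functors $\Phi$ on $\mathbf{C^*}$ that preserve $\aleph_1$-filtered colimits. Suppose such a $\Phi$ preserves countable filtered colimits of separable algebras. Every sequence of $C^*$-algebras is an $\aleph_1$-directed union of sequences of separable subalgebras, so $\Phi$ preserves all countable directed colimits. Every directed poset is an $\aleph_1$-directed union of countable directed subsets, so $\Phi$ is finitary. Hence $\Fun_\omega(\mathbf{C^*},\Spc)\simeq\Fun_\sigma(\mathbf{C}^*_{sep},\Spc)$. All these functors are homotopy invariant by Lemma \ref{homotopy}, so (A1) gives the second equivalence.

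For an $\infty$-category $E$ with countable filtered colimits, consider the evaluation functor
\[ \mathrm{ev}_E:E\to\Fun(\Fun_\sigma(E,\Spc),\Spc). \]
It is natural for functors that preserve countable filtered colimits, and we must show that $\mathrm{ev}_{\mathbf{A}}$ is fully faithful. We have $\Fun_\sigma(\hat{\mathbf{A}},\Spc)\simeq\Fun(\mathbf{A},\Spc)$, and the colimit preserving functors from this to $\Spc$ form $\PSh(\mathbf{A})$. Under these identifications $\mathrm{ev}_{\hat{\mathbf{A}}}$ is the inclusion $\hat{\mathbf{A}}\subseteq\PSh(\mathbf{A})$, so it is fully faithful. The colimit functor $\hat{\mathbf{A}}\to\mathbf{A}$ has a fully faithful right adjoint, so its left adjoint from (A3) is a section. Both the colimit functor and this section are left adjoints, so they preserve colimits. Thus $\mathrm{ev}_{\mathbf{A}}$ is a retract of $\mathrm{ev}_{\hat{\mathbf{A}}}$, and so it is fully faithful. The last claim is (A2).
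\end{proof}

The $E$-theory group $E(A,B)$ is by definition $[[SA\otimes\mathbb{K},SB\otimes\mathbb{K}]]$, where $S$ is suspension and $\mathbb{K}$ is the algebra of compact operators. By Theorem \ref{asymptotic} it can be recovered from families of $C^*$-algebras over locales and the isomorphisms between them, in the same way that Corollary \ref{shape} recovers shape theory from $\GKH$.

\end{document}
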